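\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rems}{Remarks}[section]
\newenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill{\bf Q.E.D.}\par\medskip}

\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C_0}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bL}{\mathbf L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Quant}{Quant}
\DeclareMathOperator{\Sp}{Sp}
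\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Deformation quantization of super-Poisson brackets\\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be any Poisson algebra in which $2$ is invertible, and let $E$ be a finitely generated projective module with a nondegenerate symmetric form. We show that the Grassmann algebra of $E$ carries a super-Poisson bracket with these leading terms, unique up to isomorphism, and that its deformation quantizations are in canonical bijection with those of $A$. The base may be singular, infinitely generated, or of positive characteristic. More generally, we prove that quantization commutes with reduction by second class constraints, which may be odd or, in characteristic zero, even.
\end{abstract}

\section{Introduction}

Deformation quantization \cite{BFFLS} asks for an associative deformation of a Poisson algebra whose commutator reproduces the bracket to first order in $\hbar$. Such deformations exist for symplectic manifolds \cite{DL,Fed} and for all Poisson manifolds \cite{Kon}, but some Poisson algebras have none \cite{Mat}.

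Bordemann \cite{Bor96,Bor00} treated odd variables. Given a symplectic manifold $M$ and a vector bundle with a nondegenerate fibre metric, he used Fedosov's recursion to quantize the Grassmann algebra $\cC=\Lambda_AE$. Here $A=C^\infty(M)$, and $E$ denotes the module of sections of the dual bundle, with its induced metric $q$. The first order term is Rothstein's super-Poisson bracket \cite{Rot}. Up to terms of positive Grassmann degree it satisfies
\begin{equation}\label{leading}
 \{a,b\}\equiv\{a,b\}_A,\qquad \{\xi,\eta\}\equiv q(\xi,\eta)
 \qquad(a,b\in A,\ \xi,\eta\in E).
\end{equation}
Formality theorems have since provided quantizations for smooth graded manifolds \cite{CF} and for derived schemes with perfect cotangent complex, such as local complete intersections \cite{Pri}. The symplectic case was revisited by Amabel \cite{Ama} and by Xiao \cite{Xia}. Under an admissibility condition, Xiao classifies the quantizations of a smooth symplectic supervariety and maps them injectively to those of the reduced variety. All these results need characteristic zero and restrict the singularities.

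Our main results need no such assumptions. Let $A$ be {\em any} Poisson algebra over a commutative ring $k\ni\frac12$. Let $E$ be a finitely generated projective module with a nondegenerate symmetric form $q$. Firstly, $\Lambda_AE$ has a bracket satisfying (\ref{leading}), given by a finite formula and unique up to isomorphism. Secondly, there is a canonical bijection between the sets of equivalence classes of quantizations,
\begin{equation}\label{bij}
 \Quant(A)\;\cong\;\Quant(\Lambda_AE).
\end{equation}
In particular, {\em the super-Poisson bracket can be quantized if and only if its base can}. If $\Q\subset k$, the same holds for the completed symmetric algebra of a symplectic module (Theorem \ref{main}). A symmetric variant over symplectic manifolds was proposed at the end of \cite{Bor96}.

Both bijections are cases of a general theorem. If a super-Poisson algebra is complete along an ideal of second class constraints, then its quantizations correspond bijectively to those of the Dirac bracket (Theorem \ref{reduction}). For superschemes which are neither affine nor split, the existence criterion still holds for algebroid quantizations (Theorem \ref{global}). Proposition \ref{sharp} shows what fails for degenerate forms, over projective varieties, and for even variables in positive characteristic. We do not settle characteristic two.

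Locally a quantization splits off a Clifford or Weyl algebra. Near a point and in characteristic zero, this quantum form of Weinstein's splitting theorem goes back to Losev \cite{Los} and, in the super case, to Shu and Xiao \cite{SX}. The difficulty is global. The transition functions of $E$ cease to commute after quantization, and a general base has no Fedosov resolution or formality theorem. Our new ingredient is a group which lifts all changes of Darboux frame to the quantum algebra and keeps exact track of the inner ambiguity (Proposition \ref{group}). The subsequent gluing follows the pattern of \cite{Del,Yek}, and the localization we use is modelled on \cite{Kap}. Star products for Dirac brackets on symplectic manifolds were constructed by other means in \cite{BGL}.

Section 2 contains the local theory of second class ideals. In Section 3 we construct the group and glue. In Section 4 we compute the bracket, deduce (\ref{bij}), and discuss the hypotheses.

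Notation: Algebras are unital $\Z_2$-graded $k$-algebras, $R_\ev$ is the even part of $R$, and $[\ ,\ ]$ is the supercommutator. Super-Poisson brackets are even and satisfy $\{x,\{x,x\}\}=0$ for odd $x$; this follows from the Jacobi identity if $3$ is invertible. A form is nondegenerate if it identifies the module with its dual. A {\em quantization} of $\cP$ is an $\hbar$-adically complete $k[\hbar]$-algebra $\bC$ without $\hbar$-torsion, with an identification $\bC/\hbar\bC=\cP$ under which $\hbar^{-1}[\ ,\ ]$ induces the bracket. An {\em equivalence} is a $k[\hbar]$-linear isomorphism inducing the identity of $\cP$. Over a field these are the usual star products on $\cP[[\hbar]]$ and their equivalences. Our $\hbar$ is the $i\hbar$ of \cite{Bor96}.

\section{Second class ideals and their Darboux frames}

Let $\cP$ be a super-Poisson algebra and $I$ a finitely generated graded ideal. Put $A:=\cP/I$ and $\cE:=I/I^2$. The bracket induces an $A$-bilinear form on $\cE$.

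\begin{defi}\label{second}
The ideal $I$ is {\em second class} of rank $n\geq1$ and of odd (respectively even) type if each prime ideal containing $I$ avoids some $f\in\cP_\ev$ for which $I_f$ has odd (respectively even) generators $\xi_1,\dots,\xi_n$ such that
\begin{enumerate}
\item[(a)] the matrix $\{\xi_i,\xi_j\}$ is invertible modulo $I_f$;
\item[(b)] the linear relations among the $\xi_i$ are generated by the commutation relations $\xi_i\xi_j\pm\xi_j\xi_i=0$.
\end{enumerate}
For even type we always assume $\Q\subset k$.
\end{defi}

Condition (b) is the usual regularity condition. By (a), the form on $\cE$ is nondegenerate. Let $W(\cE)$ be the algebra generated over $A[\hbar]$ by $\cE$ with relations $[\xi,\eta]=\hbar\{\xi,\eta\}$. Grade it by $\deg\cE=1$ and $\deg\hbar=2$.

\begin{prop}\label{pbw}
Let $I$ be second class.
\begin{enumerate}
\item The algebra $\gr_I\cP$ is the supersymmetric algebra $S_A\cE$. For homogeneous generators $\xi_1,\dots,\xi_r$ of $I$, let $\mathrm{Rel}\subset\cP^r$ be the module of relations and $\mathrm{Kos}$ the span of the commutation relations. Then
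\begin{equation}\label{rel}
 \mathrm{Rel}\cap(I^{j-1})^{\oplus r}=I^{j-1}\mathrm{Rel}+I^{j-2}\mathrm{Kos}
 \qquad(j\geq2).
\end{equation}
\item The subalgebra $\{a:\{a,I\}\subset I\}$ maps onto $A$, and its bracket descends to $A$. This is the {\em Dirac bracket}.
\item Let $\bC$ quantize $\cP$ and let $\bI$ be the preimage of $I$. Put $F^j:=\sum_{l\geq0}\hbar^l\bI^{j-2l}$, where nonpositive powers of $\bI$ mean $\bC$. Then
\begin{equation}\label{strict}
 F^j\cap\hbar\bC=\hbar F^{j-2},\qquad \gr\bC=W(\cE).
\end{equation}
The completion of $\bC$ for this filtration quantizes the $I$-adic completion of $\cP$. If $\cP$ is complete, so is $\bC$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Both claims can be checked at a prime containing $I$. There, suitable combinations $\partial_i$ of the derivations $\{\xi_j,\cdot\}$ satisfy $\partial_i\xi_j=\delta_{ij}$ for the generators of Definition \ref{second}. They act on $\gr_I\cP$ as partial derivatives, so the monomials are linearly independent over $A$.

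By Nakayama's lemma, $n$ of the $r$ given generators differ from those of Definition \ref{second} by an invertible matrix. They therefore satisfy (b). Modulo $I^{j-1}\mathrm{Rel}$, an element of the left side of (\ref{rel}) involves only these $n$ generators. Write it as a combination of commutation relations with coefficients in $I^m$. If $m<j-2$, the leading coefficients form a $2$-cycle in the Koszul complex of $S_A\cE$, taken with divided powers in the odd case. This complex is exact in positive degrees. Subtracting a boundary moves the coefficients into $I^{m+1}$, and (\ref{rel}) follows.

2. For $a\in\cP$ the map $\{a,\cdot\}$ induces a linear form on $\cE$. By nondegeneracy $\{a-\eta,I\}\subset I$ for some $\eta\in I$. The subalgebra in question is closed under the bracket, and its intersection with $I$ is a Poisson ideal in it.

3. The first equality is clear for $j\leq2$, and we use induction. Lift the $\xi_i$ to $\tilde\xi_i$. Modulo $\hbar F^{j-2}$, an element of $F^j\cap\hbar\bC$ is a sum $\sum x_i\tilde\xi_i$ with $x_i\in\bI^{j-1}$. Decompose the relation $(x_i\bmod\hbar)$ by (\ref{rel}) and lift the terms. A lifted relation evaluates to an element of $\hbar\bC$, so these terms contribute to $\hbar F^{j-2}$. The remaining coefficients lie in $F^{j-1}\cap\hbar\bC=\hbar F^{j-3}$. This completes the induction.

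We obtain exact sequences
\[
 0\longrightarrow\bC/F^{j-2}\stackrel{\hbar}{\longrightarrow}\bC/F^j
 \longrightarrow\cP/I^j\longrightarrow0 .
\]
Thus $\hbar$ is injective on $\gr\bC$ with cokernel $S_A\cE$. The natural graded map $W(\cE)\to\gr\bC$ is bijective modulo $\hbar$, hence bijective. The inverse limit of the sequences gives the assertion on completions. If $\cP$ is complete, the map from $\bC$ to its completion is bijective modulo $\hbar$, hence bijective.
\end{proof}

For the rest of this section $\cP$ is $I$-adically complete and $F^j\cP:=I^j$. Completeness is automatic when $I$ is generated by odd elements, since $I$ is then nilpotent. Every equivalence of quantizations preserves $F^j$ and induces the identity on $W(\cE)$.

To obtain frames we must localize and extract square roots. Call a commutative $A_\ev$-algebra $B$ {\em elementary} if it arises by finitely many steps, each of which inverts an element or adjoins a square root of a unit. A {\em covering} of $B$ is a finite family of elementary $B$-algebras whose spectra cover that of $B$. Sheaves and the word ``locally'' refer to these coverings. By faithfully flat descent, modules glue, and the sheaf $B\mapsto B\otimes V$ of a module $V$ has no higher \v Cech cohomology for any covering.

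Call an algebra $R$ {\em admissible} if it is complete for a multiplicative filtration $R=F^0\supset F^1\supset\cdots$ and $\gr^0R$ is supercentral in $\gr R$. Examples are $\cP$, its quantizations, and the quantizations of $A$ with the $\hbar$-adic filtration.

\begin{lemma}\label{local}
Let $R$ be admissible with $\gr^0R=A$, and let $B$ be elementary. There are an admissible algebra $R(B)$ with $\gr R(B)=B\otimes_{A_\ev}\gr R$ and a filtered homomorphism $R\to R(B)$ with the following property. Given a filtered homomorphism $\varphi:R\to R'$ to an admissible algebra, each extension of $A_\ev\to(\gr^0R')_\ev$ to $B$ is induced by a unique filtered extension of $\varphi$ to $R(B)$.

Moreover, $B\mapsto R(B)$ is a sheaf, and such algebras glue along coverings.
\end{lemma}

\begin{proof}
It suffices to construct $R(B)$ for one step. To invert $f$, choose an even lift $\tilde f$. The operator $\ad\tilde f$ is nilpotent on $R/F^j$, so the powers of $\tilde f$ form a two-sided denominator set. Put $R(B):=\varprojlim(R/F^j)[\tilde f^{-1}]$. Exactness of localization gives its associated graded algebra. The universal property holds because lifts of units of $\gr^0R'$ are units.

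To adjoin a root of $u$, choose an even lift $v$. The operator $\Delta:=\Ad v-1$ raises the filtration. The binomial series, whose coefficients lie in $\Z[\frac12]$, therefore defines $\sigma:=(1+\Delta)^{1/2}$. It is an automorphism by the identity
\[
 (1+X+Y+XY)^{1/2}=(1+X)^{1/2}(1+Y)^{1/2},
\]
applied to $X=\Delta\otimes1$ and $Y=1\otimes\Delta$. It fixes $v$, and $\sigma^2=\Ad v$. Put $R(B):=R\oplus Rs$ with $sx=\sigma(x)s$ and $s^2=v$. In $R'$ the prescribed root lifts uniquely to a root $s'$ of $\varphi(v)$, by successive approximation. Since $\Ad s'-1$ raises the filtration, $\Ad s'$ is the binomial square root of $\Ad\varphi(v)$. Hence $s\mapsto s'$ is the required extension.

Finally, the \v Cech complex of a gluing datum is filtered and complete. Its associated graded complex comes from a descent datum of modules and is exact in positive degrees. So its $H^0$ is an admissible algebra whose associated graded algebra is the descended one. The universal property identifies the restrictions of this algebra with the given ones. The same argument proves the sheaf property.
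\end{proof}

Brackets extend uniquely and continuously through both kinds of step. Comparison of associated graded algebras shows that $\bC(B)$ quantizes $\cP(B)$ and satisfies (\ref{strict}). We usually omit $B$ from the notation.

Let $c_{ij}:=2\delta_{ij}$ for odd type, and let $(c_{ij})$ be the standard symplectic matrix for even type. For a quantization $\bA$ of $A$ define
\[
 \bL(\bA):=\bA[[z_1,\dots,z_n]],\qquad [z_i,z_j]=\hbar c_{ij},\quad[z_i,\bA]=0 .
\]
Its elements are series in ordered monomials, and the $z_i$ have the parity of the type. It quantizes $A[[z]]$ with the product bracket. A {\em classical frame} is an $n$-tuple in $F^1\cP$ of this parity with brackets $c_{ij}$. A {\em quantum frame} is such a tuple in $F^1\bC$ with commutators $\hbar c_{ij}$. Put
\[
 N(\bC):=1+(F^1\bC)_\ev .
\]

\begin{prop}\label{darboux}
Let $\bC$ be a quantization of $\cP$; the classical assertions do not require one.
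\begin{enumerate}
\item A tuple in $F^1\cP$ satisfying the frame relations modulo $F^j$, $j\geq1$, can be corrected to a frame by elements of $F^{j+1}$. Classical frames exist locally.
\item Each classical frame lifts to a quantum frame, and any two lifts are conjugate under $N(\bC)$.
\item The supercentralizer of a quantum frame is a quantization $\bA$ of the Dirac bracket, and multiplication is a filtered isomorphism $\bL(\bA)\to\bC$. Likewise a classical frame gives a Poisson isomorphism $A[[z]]\to\cP$.
\end{enumerate}
\end{prop}

\begin{proof}
Adjoin supercentral variables $t_i$ of parity opposite to the type. Encode a tuple as the odd element $z=\sum t_iz_i$ or $Z=\sum t_iZ_i$. The frame relations become $\{z,z\}=c$ and $[Z,Z]=\hbar c$, where $c$ is a fixed quadratic expression in $t$.

The operators $d=\{z,\cdot\}$ and $d=\hbar^{-1}[Z,\cdot]$ lower the filtration by one. Suppose the tuple has Gram matrix $(c_{ij})$ in $\cE$. Then $d$ induces $\sum t_ic_{ij}\partial_j$ on the associated graded algebra. This is the polynomial de Rham differential in the variables $z$, with coefficients in $A$ or $A[\hbar]$. Its cohomology consists of the coefficients alone. Indeed it is a tensor product of one-variable complexes. For even $z$ we use $\Q\subset k$, and for odd $z$ we use $d(zt^m)=2t^{m+1}$.

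1. Let $\{z,z\}=c+\rho$ with $\rho\in F^j$. Then $d\rho=\{z,\{z,z\}\}=0$. Hence $\rho\equiv2d\alpha$ modulo $F^{j+1}$ for some $\alpha\in F^{j+1}$. Since $\{\alpha,\alpha\}\in F^{2j}$, the error of $z-\alpha$ lies in $F^{j+1}$. Now iterate. Locally $\cE$ has a basis with Gram matrix $(c_{ij})$: choose a symplectic basis, or diagonalize and adjoin square roots.

2. Any lift satisfies $[Z,Z]=\hbar c+\hbar^2\rho$ with $d\rho=0$. If $\rho\in F^j$, choose $\alpha$ as above and replace $Z$ by $Z-\hbar\alpha$. The iteration converges to a frame.

If $Z$ and $Z+\hbar\alpha$ are frames and $\alpha\in F^j$, then $2d\alpha=-[\alpha,\alpha]\in F^j$. The leading term of $\alpha$ is thus closed, so $\alpha\equiv dh$ modulo $F^{j+1}$ for an even $h\in F^{j+1}$. Then
\[
 (1+h)^{-1}Z(1+h)\equiv Z+\hbar\alpha\pmod{\hbar F^{j+1}},
\]
and the product of the successive factors $1+h$ converges in $N(\bC)$.

3. For a frame we have $d^2=0$. The complex is complete, and its associated graded complex is exact in positive $t$-degree. Hence the kernel $\bA$ of $d$ in degree zero has $\gr\bA=A[\hbar]$. Its elements reduce modulo $\hbar$ to elements $a$ with $\{a,I\}\subset I$, so it quantizes the Dirac bracket. Multiplication $\bL(\bA)\to\bC$ is bijective on associated graded algebras. The classical case is the same.
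\end{proof}

Let $G_0$ be the sheaf of Poisson automorphisms of $A[[z]]$ which preserve the ideal $(z)$ and induce the identity on $A$. By Proposition \ref{darboux}, the classical frames of $\cP$ form a right $G_0$-torsor $\Fr$, and $\cP=\Fr\times^{G_0}A[[z]]$.

\section{The quantization procedure for second class ideals}

Fix a quantization $\bA$ of $A$, and write $\bL:=\bL(\bA)$ and $N:=N(\bL)$. We want to lift $G_0$ to $\bL$. Let $Y$ be the Clifford algebra over $\Z[\frac12]$, or the Weyl algebra over $\Q$, with generators $y_i$ and relations $[y_i,y_j]=c_{ij}$. Write $\hot$ for the $\hbar$-adically completed tensor product, and put
\[
 \bD:=(\bA\hot Y)[\lambda],\qquad\lambda^2=\hbar,
\]
with $\lambda$ even and central. The substitution $z_i=\lambda y_i$ embeds $\bL$ as a closed subalgebra, and $F^j\bL=\bL\cap\lambda^j\bD$.

For odd type the lifts will lie in $\bD$. For even type they do not, and we first have to control their relations. Let $\g$ be the Lie algebra of $\Sp_n$ over $\Q$. Let $\mu:U\g\to Y$ be the usual homomorphism, for which $\mu(X)$ is quadratic and $[\mu(X),y_i]=Xy_i$. Let $\Sigma$ be the free group on the symbols $(a,X)$ with $a\in\bA_\ev$ and $X\in\g$ nilpotent. Let $\Sigma_1$ be the kernel of
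\[
 \Sigma\longrightarrow\Sp_n(A_\ev),\qquad(a,X)\longmapsto\exp(aX)\bmod\hbar .
\]
Related groups over noncommutative rings are studied in \cite{BR}.

For $R=U\g$, $Y$, $Y\otimes U\g$ put $\iota X:=X$, $\mu(X)$, $\mu(X)\otimes1+1\otimes X$ respectively. The derivation $\ad(a\otimes\iota X)$ of $\bA\hot R$ is the sum of $a\otimes\ad\iota X$ and $\ad a\otimes(\text{right multiplication by }\iota X)$. These two operators commute and are locally nilpotent modulo each power of $\hbar$. Hence $\Sigma$ acts on $\bA\hot R$, with $(a,X)$ acting by $\exp\ad(a\otimes\iota X)$.

\begin{lemma}\label{words}
For even type there are elements $h_w\in1+\hbar\bA_\ev\hot Y$ for $w\in\Sigma_1$, natural in $\bA$, such that:
\begin{enumerate}
\item $h_{ww'}=h_wh_{w'}$, and $h_{vwv^{-1}}=v(h_w)$ for $v\in\Sigma$.
\item If $a\in1+\hbar\bA_\ev$, $v=(b,X)$ and $v'=(aba^{-1},X)$, then $h_{v'v^{-1}}=a\,v(a^{-1})$.
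\item The word $w$ acts on $\bA\hot Y$ as conjugation by $h_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an estimate for ordered substitution. Given $a_1,\dots,a_r\in\bA_\ev$, define a linear map $e:\Q[t_1,\dots,t_r]\to\bA_\ev$ by $e(t^\alpha):=a_1^{\alpha_1}\cdots a_r^{\alpha_r}$. Modulo $\hbar$ it is a homomorphism; let $J$ be the kernel of that homomorphism. We claim that
\begin{equation}\label{ordered}
 e(J^{2m})\subset\hbar^m\bA .
\end{equation}
Let $\Phi_j$ be the span of the linear maps
\[
 t^\alpha\longmapsto\hbar^l\,b_0P_1(a_1^{\alpha_1})b_1\cdots P_r(a_r^{\alpha_r})b_r ,
\]
where $b_i\in\bA_\ev$, the $P_i$ are composites of derivations of $\bA_\ev$, and the total number $s$ of derivations satisfies $2l-s\geq j$. For $\phi\in\Phi_j$ we have
\[
 \phi(t_i\,\cdot)-a_i\phi\in\Phi_{j+1}.
\]
Indeed, pulling $a_i$ out of $P_i$ produces error terms with fewer derivations. Moving $a_i$ further to the left produces error terms with one more factor $\hbar$ and at most one more derivation, namely $\hbar^{-1}\ad a_i$. So $t_i$ acts on $\Phi_j/\Phi_{j+1}$ as $a_i$, while $\hbar$ acts as zero. Therefore $J$ acts as zero. Since $e\in\Phi_0$ and the maps in $\Phi_{2m}$ take values in $\hbar^m\bA$, this proves (\ref{ordered}).

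For any rational $\Sp_n$-module $V$, let $(a,X)$ act on $\bA\hot V$ by $\exp(a\otimes X)$. A word $w\in\Sigma_1$ acts as a product $\prod_i\exp(a_i\otimes X_i)$. Put $p(t):=\prod_i\exp(t_iX_i)$ and consider the functional $f\mapsto e(f\circ p)$ on $\cO(\Sp_n)$. If $f$ lies in the maximal ideal $\mathfrak m$ of the identity, then $f\circ p\in J$, because $w\in\Sigma_1$. By (\ref{ordered}), the functional kills $\mathfrak m^{2m}$ modulo $\hbar^m$. In characteristic zero, the functionals killing a power of $\mathfrak m$ form $U\g$. We thus obtain an element
\[
 u(w)\in1+\hbar\bA_\ev\hot U\g .
\]
Evaluation on matrix coefficients shows that $u(w)$ acts as $w$ on every $\bA\hot V$. This characterizes $u(w)$, since $U\g$ acts faithfully on $\cO(\Sp_n)$. Put $h_w:=\mu(u(w))$.

1 and 2. The action of $v\in\Sigma$ on $\bA\hot U\g$ is conjugation by the operator $v$ on $\bA\hot\cO(\Sp_n)$. The stated identities therefore hold for $u$, by its characterization. Now apply $\mu$.

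3. Let $R=Y\otimes U\g$ act on $V=Y\otimes\cO(\Sp_n)$ as follows. The algebra $Y$ acts by left multiplication, and
\[
 (1\otimes X)(y\otimes f):=-y\mu(X)\otimes f+y\otimes Xf .
\]
This action is faithful: apply an element of $R$ to all $1\otimes f$ and look at its terms of highest order in $U\g$. The elements $\iota X$ act by the diagonal rational representation. Hence $w$ acts on $\bA\hot R$ as conjugation by the operator $w$ on $\bA\hot V$, which is $\iota(u(w))$. Applying the augmentation $R\to Y$ gives the claim.
\end{proof}

We return to both types.

\begin{prop}\label{group}
There is a sheaf of groups $G=G(\bA)$, compatible with restriction and with equivalences of $\bA$, which contains $N$ and acts on $\bL$ by filtered $k[\hbar]$-linear automorphisms. It has the following properties.
\begin{enumerate}
\item The subgroup $N$ acts by conjugation, and $g\nu g^{-1}=g(\nu)$ for $g\in G$, $\nu\in N$.
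\item Reduction modulo $\hbar$ gives an exact sequence $1\to N\to G\to G_0\to1$.
\item For $a\in1+\hbar\bA_\ev\subset N$, the automorphism of $G$ induced by the equivalence $\Ad a$ is conjugation by $a$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Odd type.} Let $\Gamma\subset\bD^\times$ be the sheaf of groups generated by $N$ and by the elements $\gamma=\lambda^{-1}\eta$, where $\eta\in F^1\bL$ is odd and $\eta^2=\hbar$. It contains $-1$. Let it act by $g(x):=(-1)^{|g||x|}gxg^{-1}$. We have $\gamma^2=1$ and
\begin{equation}\label{reflection}
 \gamma(x)=x+(-1)^{|x|}\hbar^{-1}[\eta,x]\,\eta .
\end{equation}
So $\Gamma$ preserves $\bL$ and its filtration, and induces the identity on $A$. Put $G:=\Gamma/\{\pm1\}$. Properties 1 and 3 are clear.

Classical frames lift, so for surjectivity it suffices to move any quantum frame $Z$ to any other one $Z'$, locally. We imitate the proof of Witt's theorem. Suppose $Z_i=Z_i'$ for $i<l$. Since
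\[
 (Z_l-Z_l')^2+(Z_l+Z_l')^2=4\hbar,
\]
locally one of the elements $\xi=Z_l\mp Z_l'$ has $\xi^2=\hbar s^2$ with $s$ an even unit. The element $s^2$ commutes with $Z_1,\dots,Z_l$ and $Z_l'$. So does $s$, because $\Ad s$ is a power series in $\Ad s^2-1$. Thus $\eta:=\xi s^{-1}$ has square $\hbar$. Since $\xi Z_l=\mp Z_l'\xi$, the reflection (\ref{reflection}) sends $Z_l$ to $\pm Z_l'$. It fixes $Z_i$ for $i<l$. Reflection in $Z_l'$ corrects the sign, and we continue by induction.

Now let $g\in\Gamma$ act trivially modulo $\hbar$. By Proposition \ref{darboux} we may multiply it by an element of $N$ so that it fixes every $z_i$. Then $g$ supercommutes with $Y$, so $g\in\bA[\lambda]$. Modulo $\lambda$ it is locally a product of Clifford vectors $\sum a_iy_i$ of square one, with $a_i\in A_\ev$. This product is a scalar, so the number of factors is even. The reversal antiautomorphism inverts the product and fixes scalars. Hence locally $g\equiv\pm1$ modulo $\lambda$.

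Consider the automorphism of $\bD$ which fixes the $y_i$, sends $\lambda$ to $-\lambda$, and is the parity automorphism on $\bA$. It fixes all generators of $\Gamma$. As $g$ is even, it follows that $g\in\bA$. Thus $\pm g\in1+\hbar\bA_\ev\subset N$, which proves 2.

{\em Even type.} The space $\hbar^{-1}(F^3\bL)_\ev$ is a closed Lie subalgebra of $\lambda\bD$. Its exponential is a group $H$ which contains $N$ and acts on $\bL$ by conjugation. The group $\Sigma$ preserves $\bL$ and its filtration, because $\hbar a\mu(X)\in F^2\bL$. Hence it also preserves $H$.

We have $h_w\in H$. Indeed, $\Ad h_w$ preserves $\bL$ by Lemma \ref{words}, and so does its logarithm $\ad\log h_w$. Applying this derivation to the $z_i$ shows that all partial derivatives $\partial/\partial z_i$ of $\hbar\log h_w$ lie in $\bL$. Its constant term lies in $\hbar^2\bA$. Therefore $\hbar\log h_w\in\bL\cap\lambda^4\bD\subset F^3\bL$.

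By Lemma \ref{words}, the elements $h_w^{-1}w$ with $w\in\Sigma_1$ form a normal subgroup of $H\rtimes\Sigma$. It acts trivially on $\bL$ and meets $H$ trivially. Let $G$ be the sheafification of the quotient. Property 1 is clear, and property 3 follows from part 2 of the lemma. Over a local ring the symplectic group is generated by elementary matrices, so
\[
 1\longrightarrow H\longrightarrow G\longrightarrow\Sp_n(A_\ev)\longrightarrow1
\]
is an exact sequence of sheaves. The last map is the action on $(z)/(z)^2$.

For surjectivity onto $G_0$ it remains to reach the classical frames $z+\alpha$ with $\alpha\in F^j$, $j\geq2$. The equation $2d\alpha=-\{\alpha,\alpha\}\in F^j$ gives $\alpha\equiv dh$ modulo $F^{j+1}$, with $h\in F^{j+1}$. For a lift $\tilde h\in F^{j+1}\bL$, the element $\exp(-\tilde h/\hbar)\in H$ moves $z$ to $z+\alpha$ modulo $F^{j+1}$. The successive corrections converge in $H$.

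Finally, an element of the kernel of $G\to G_0$ lies in $H$, say $\exp(h/\hbar)$. The reduction of $h$ modulo $\hbar$ Poisson commutes with $z$ and lies in $F^3$, so it vanishes. By (\ref{strict}) we get $h\in\hbar F^1$, and the element lies in $N$.
\end{proof}

A {\em gerbe} is a stack of groupoids which locally has objects, any two of them being locally isomorphic. We need the following standard vanishing principle (compare \cite{Yek}).

\begin{lemma}\label{gerbe}
Suppose that every automorphism sheaf of a gerbe has a complete filtration $\Aut(x)=K^1\supset K^2\supset\cdots$ with $K^m(B)/K^{m+1}(B)=B\otimes V_m$, for fixed $A_\ev$-modules $V_m$. Suppose that restriction and conjugation by isomorphisms respect these data. Then the gerbe has a global object, and any two global objects are isomorphic.
\end{lemma}

\begin{proof}
Given two objects over $B$, choose isomorphisms $\varphi_i$ between them on a covering. If the cocycle $\varphi_i^{-1}\varphi_j$ lies in $K^m$, its image with values in $V_m$ is a coboundary. Correcting the $\varphi_i$ by elements of $K^m$ moves the cocycle into $K^{m+1}$. In the limit the $\varphi_i$ glue.

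Now choose objects on a covering of $A_\ev$. By the first step there are isomorphisms $\varphi_{ij}$ on the double overlaps. If $\varphi_{ij}\varphi_{jl}\varphi_{il}^{-1}$ lies in $K^m$, its image is a \v Cech $2$-cocycle with values in $V_m$, hence a coboundary. The resulting corrections converge to a descent datum.
\end{proof}

\begin{theorem}\label{reduction}
Let $I$ be a second class ideal in a super-Poisson algebra $\cP$, and give $A=\cP/I$ the Dirac bracket.
\begin{enumerate}
\item If $\cP$ is $I$-adically complete, there is a canonical bijection
\[
 \Quant(A)\cong\Quant(\cP).
\]
The quantization corresponding to $\bA$ is locally isomorphic to $\bL(\bA)$.
\item Without completeness, every quantization of $\cP$ still determines a quantization of $A$ up to equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
1. A {\em marking} of $\bA$ is a right $G(\bA)$-torsor $T$ with an equivariant map $T\to\Fr$. By Lemma \ref{local} it defines an admissible algebra
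\[
 \bC_T:=T\times^G\bL(\bA).
\]
The map to $\Fr$ identifies $\gr\bC_T$ with $W(\cE)$ and $\bC_T/\hbar\bC_T$ with $\cP$. Thus $\bC_T$ is a quantization of $\cP$, and its filtration is that of Proposition \ref{pbw}. We show that both maps
\[
 \Quant(A)\longleftarrow\{\text{isomorphism classes of pairs }(\bA,T)\}
 \longrightarrow\Quant(\cP)
\]
are bijective.

Fix $\bA$. Its markings form a gerbe, since $\Fr$ has local sections and $G\to G_0$ is locally surjective. By Proposition \ref{group}, the automorphism sheaf of $T$ is $T\times^GN=N(\bC_T)$. It is filtered by the groups $1+F^m_\ev$, and the quotients are the even parts of the homogeneous components of $W(\cE)$. Equivalences induce the identity on these. Lemma \ref{gerbe} shows that the left map is bijective.

Next fix a quantization $\bC$ of $\cP$. Consider the stack of triples $(\bA,T,\varphi)$, where $\varphi:\bC_T\to\bC$ is an equivalence. Locally choose a classical frame and a section of $T$ above it. A triple then amounts to an isomorphism $\varphi:\bL(\bA)\to\bC$ lifting the isomorphism defined by that frame. Such a $\varphi$ exists by Proposition \ref{darboux}. A morphism to a second triple amounts to an equivalence $\alpha:\bA\to\bA'$ and an element $\nu\in N(\bL(\bA'))$ with
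\begin{equation}\label{morphism}
 \varphi=\varphi'\circ\Ad\nu\circ\bL(\alpha).
\end{equation}
Morphisms exist locally. Indeed, the quantum frame $\varphi'^{-1}\varphi(z)$ lifts $z$, so it equals $\Ad\nu(z)$ for some $\nu$. The map $\Ad\nu^{-1}\circ\varphi'^{-1}\varphi$ fixes $z$, and its restriction to the supercentralizer is $\alpha$. So the triples form a gerbe.

Let $a\in1+\hbar\bA_\ev$. By part 3 of Proposition \ref{group}, the equivalence $\Ad a$ and right multiplication by $a^{-1}$ on $T$ define an automorphism of the triple. This construction uses no choice of section and is natural in the triple. Each automorphism arises from exactly one $a$. For if $\varphi=\varphi'$ in (\ref{morphism}), then $\nu$ commutes with $z$, whence $\nu\in1+\hbar\bA_\ev$ and $\alpha=\Ad\nu^{-1}$. Lemma \ref{gerbe} now applies with $K^m=1+\hbar^m\bA_\ev$ and $V_m=A_\ev$. So the right map is bijective.

2. The argument for the triples uses only the complete filtrations and (\ref{strict}). By Proposition \ref{pbw} it applies to the completion of $\bC$.
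\end{proof}

On a non-affine scheme one uses algebroids \cite{Kon01}. An {\em algebroid quantization} of a Poisson superscheme consists of a gerbe for the Zariski topology, a morphism $x\mapsto\bC_x$ from it to the stack of quantizations, and natural isomorphisms $\kappa_x:\Aut(x)\to(\bC_x)_\ev^\times$. Each automorphism $u$ of $x$ is required to act on $\bC_x$ by $\Ad\kappa_x(u)$.

\begin{theorem}\label{global}
Let $\mathcal X$ be a Poisson superscheme over $k$. Let $X\subset\mathcal X$ be defined by an ideal which, on affine open sets, is nilpotent and second class of odd type. Then $\mathcal X$ has an algebroid quantization if and only if $X$, with the Dirac bracket, has one.
\end{theorem}

\begin{proof}
It is enough to construct the data with $\kappa$ merely a natural homomorphism. One then replaces $\mathrm{Iso}(x,x')$ by $\mathrm{Iso}(x,x')\times^{\Aut(x)}(\bC_x)_\ev^\times$ and passes to the associated stack. For odd type, any $a\in\bA_\ev^\times$ induces $g\mapsto aga^{-1}$ on $G\subset\bD^\times/\{\pm1\}$.

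Let $x\mapsto\bA_x$ quantize $X$. By the preceding proof, the pairs $(x,T)$ with $T$ a marking of $\bA_x$ form a Zariski gerbe. Send $(x,T)$ to $\bC_T$. An automorphism of the pair has a component $a\in(\bA_x)_\ev^\times$ and sends a local section $\tau$ of $T$ to $\tau\nu$ with $\nu\in N$. In the trivialization $\tau$ it acts on $\bC_T$ by $\Ad(\nu a)$. Replacing $\tau$ by $\tau g$ replaces $\nu$ by $g^{-1}\nu aga^{-1}$, and hence $\nu a$ by $g^{-1}\nu ag$. So $\nu a$ is a well-defined unit of $\bC_T$. It depends multiplicatively and naturally on the automorphism, and provides $\kappa$.

Conversely, let $x\mapsto\bC_x$ quantize $\mathcal X$. The quadruples $(x,\bA,T,\varphi)$ with $\varphi:\bC_T\to\bC_x$ an equivalence form a Zariski gerbe. Send each to $\bA$. In a trivialization, an automorphism consists of $b\in\bL_\ev^\times$, $\alpha$ and $\nu$ with $\Ad b=\Ad\nu\circ\bL(\alpha)$. Then $a:=\nu^{-1}b$ commutes with $z$, so $a\in\bA_\ev^\times$ and $\alpha=\Ad a$. The same transformation rule shows that $a$ is independent of the trivialization. It provides $\kappa$.
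\end{proof}

\section{Construction of the super-Poisson bracket}

Now let $A$ be any super-Poisson algebra. Let $E$ be a projective $A_\ev$-module of finite rank $n\geq1$ with a nondegenerate bilinear form $q$. We treat two cases together:
\[
 \begin{array}{ll}
 \cC:=A\otimes\Lambda E,&\text{with $E$ odd and $q$ symmetric};\\[1mm]
 \cC:=\prod_{j\geq0}A\otimes S^jE,&\text{with $E$ even, $q$ alternating and }\Q\subset k.
 \end{array}
\]
Let $I$ be the ideal generated by $E$. Suppose a bracket on $\cC$ satisfies $\{\xi,\eta\}\equiv q(\xi,\eta)$ modulo $I$ for $\xi,\eta\in E$. Then $I$ is second class, since (b) follows from exactness of the Koszul complex. We call the bracket {\em of Rothstein type} if, in addition, its Dirac bracket is the given bracket of $A$. If $A$ is purely even and $E$ is odd, then $\{A,I\}\subset I$ by parity, and these conditions are exactly (\ref{leading}).

To write down such a bracket, note that $(E,q)\perp(E,-q)$ is hyperbolic. Adding the hyperbolic module of a projective complement of $E$, we find $(E',q')$ such that $E\perp E'$ has a basis $w$ with constant Gram matrix. Let $\{\ ,\ \}_0$ be the product bracket on $A[[w]]$ and $J$ the ideal generated by $E'$. Then $A[[w]]/J=\cC$. Define $P:A[[w]]\to\cC\otimes E'$ by
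\[
 q'(P\phi,\chi)=\{\phi,\chi\}_0\bmod J\qquad(\chi\in E').
\]
The bracket of two elements of $E\perp E'$ is their scalar product plus a term quadratic in $w$. Hence $P$ restricts on $\cC\otimes E'\subset A[[w]]$ to $1+R$, where $R$ is $\cC$-linear and raises the degree by two. For $\phi,\psi\in\cC$ put
\begin{equation}\label{bracket}
 \{\phi,\psi\}:=\Big\{\phi-\sum_{j\geq0}(-R)^jP\phi\,,\ \psi\Big\}_0\bmod J .
\end{equation}
For Grassmann algebras the sum is finite.

\begin{theorem}\label{main}
In both cases the following hold.
\begin{enumerate}
\item Formula (\ref{bracket}) defines a super-Poisson bracket of Rothstein type on $\cC$.
\item Any two brackets of Rothstein type are related by an automorphism of $\cC$ inducing the identity on $\gr_I\cC$.
\item For each such bracket there is a canonical bijection $\Quant(A)\cong\Quant(\cC)$. In particular $\cC$ has a quantization if and only if $A$ has one.
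\end{enumerate}
\end{theorem}

\begin{proof}
1. Since $1+R$ is invertible, the form on $J/J^2=\cC\otimes E'$ is nondegenerate. The element $\hat\phi:=\phi-(1+R)^{-1}P\phi$ is killed by $P$, so $\{\hat\phi,J\}_0\subset J$. Thus (\ref{bracket}) is the Dirac bracket of $J$, and it is super-Poisson by the proof of part 2 of Proposition \ref{pbw}. For $a\in A$ and $\xi\in E$, both $Pa$ and $P\xi$ lie in $I\otimes E'$. Modulo $I$ we therefore get
\[
 \{a,b\}\equiv\{a,b\}_A,\qquad\{a,\xi\}\equiv0,\qquad\{\xi,\eta\}\equiv q(\xi,\eta).
\]

2. Locally choose frames for the two brackets which lift the same basis of $I/I^2$. By Proposition \ref{darboux} they give an isomorphism of the required kind. Such isomorphisms form a torsor under the sheaf $K$ of Poisson automorphisms inducing the identity on $\gr_I\cC$.

For $j\geq2$ let $K^j$ consist of those $g$ for which $g-1$ raises the filtration by $j-1$. In a frame this is equivalent to $g(z)=z+\alpha$ with $\alpha\in F^j$. To see this, let $a$ Poisson commute with $z$ and put $b:=g(a)-a\in F^1$. Then $db+\{\alpha,a\}+\{\alpha,b\}=0$, and comparing leading terms gives $b\in F^{j+1}$.

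As before, the leading term of $\alpha$ is $dh$ for a unique even $h\in\gr^{j+1}\cC$. The derivation of $\gr\cC$ induced by $g-1$ is $\{\cdot,h\}$, so $h$ is independent of the frame. Every $h$ occurs: the tuple $z+dh$ satisfies the frame relations modulo $F^j$, and part 1 of Proposition \ref{darboux} corrects it. Hence $K^j/K^{j+1}=(\gr^{j+1}\cC)_\ev$ wherever a frame exists. The first step in the proof of Lemma \ref{gerbe} now gives a global isomorphism.

3. The algebra $\cC$ is $I$-adically complete, so Theorem \ref{reduction} applies.
\end{proof}

We finally examine the remaining hypotheses.

\begin{prop}\label{sharp}
\begin{enumerate}
\item Let $M$ be a connected symplectic manifold and $E$ a real vector bundle with a possibly degenerate symmetric form $q$. A super-Poisson bracket on $\Gamma(\Lambda E)$ with leading terms (\ref{leading}) exists if and only if $q$ has constant rank and its radical admits a flat connection.
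\item Let $X$ be a complex projective K3 surface with a holomorphic symplectic form, and let $L$ be ample. Give $E=(L\oplus L^{-1})^{\oplus2}$ the hyperbolic form. No holomorphic Poisson supermanifold, split or not, has reduced Poisson space $X$ and odd conormal bundle $E$ with this form.
\item For even type, the bijection of Theorem \ref{reduction} fails over $\mathbb F_p$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Since $M$ is symplectic, the linear part of $\{f,\xi\}$ is $\nabla_{X_f}\xi$ for a connection $\nabla$ on $E$. The Jacobi identity for $(f,\xi,\eta)$ in degree zero says that $q$ is parallel. Hence its radical $E_0$ is a parallel subbundle. The Jacobi identity for $(f,g,\xi)$ in degree one expresses the curvature on $\xi$ as the contraction of $q(\cdot,\xi)$ with the quadratic part of $\{f,g\}$. So $E_0$ is flat.

Conversely, a flat connection extends the bracket of $M$ to $A=\Gamma(\Lambda E_0)$, with local parallel sections as Casimirs. Apply (\ref{bracket}) to this $A$ and a complement of $E_0$.

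2. The classical parts of Proposition \ref{darboux} apply on small open sets of $X$. The frames of such a supermanifold would therefore lift the orthogonal frame bundle of $E$ to $G_0$. Use hyperbolic odd coordinates and put $m:=\psi_1\psi_1^*+\psi_2\psi_2^*$. By the description of $K$ above, the kernel of $G_0\to O_4$ consists of the maps $1+\{hm^2,\cdot\}$ with $h\in\cO_X$.

Let $e^{f_{ij}}$ be transition functions of $L$ on a sufficiently fine good Stein covering. The automorphisms $g_{ij}:=\exp\{f_{ij}m,\cdot\}$ lift the transition functions of $E$. We have $\{fm,f'm\}=\{f,f'\}m^2$ and $m^3=0$. So the $g_{ij}$ commute with the kernel, and $g_{ij}g_{jl}g_{il}^{-1}$ corresponds to $h=\frac12\{f_{ij},f_{jl}\}$. If a lift exists, this cocycle is trivial in $H^2(X,\cO_X)$. Up to a nonzero factor, its class is the contraction of $c_1(L)^2\in H^2(X,\Omega_X^2)$ with the Poisson bivector. That contraction is an isomorphism, and $c_1(L)^2\neq0$.

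3. Take $\cP=\mathbb F_p[[x,y]]$ with $\{x,y\}=1$ and $I=(x,y)$. Then $\Quant(A)$ is a point. The relations $xy-yx=\hbar$ and $xy-(1+\hbar^2)yx=\hbar$ define Ore extensions whose completions quantize $\cP$. Both completions are domains. The first is a finite module over its centre, which contains $x^p$ and $y^p$. In the second, $u:=1+\hbar yx$ satisfies $u^{-1}x^ju=(1+\hbar^2)^jx^j$. The $x^j$ are thus linearly independent over the centre, and the two algebras are not isomorphic.
\end{proof}

\begin{rems}{\rm
\begin{enumerate}
\item Theorem \ref{main} applies whenever $A$ is commutative and is the associated graded algebra of a filtered algebra. Examples are $\cO(T^*V)$ for a smooth affine scheme $V$ over any $k\ni\frac12$, and its invariants under a finite group of automorphisms of $V$ of invertible order. It also applies to the singular symplectic quotients quantized in \cite{BHP}. In the other direction, no bracket of Rothstein type over one of the non-quantizable algebras of \cite{Mat} can be quantized.

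\item Let $E$ be odd, $A=C^\infty(M,\mathbb C)$, and let $\bA$ be a bidifferential star product. Then $\bC_T$ can be constructed on the open sets of $M$, since square roots exist locally and sheaves of $C^\infty$-modules have no higher \v Cech cohomology. By (\ref{reflection}), $G$ acts by formal series of differential operators. Patching the local identifications of $\bC_T$ with $\cC[[\hbar]]$ by a partition of unity gives a bidifferential star product.

\item For odd $E$ the $\hbar$-parity symmetry of \cite{Bor96} is inherited too. Replace $\bA$ by its graded opposite and $\hbar$ by $-\hbar$. The group $G$ is the subgroup of $\bL[\hbar^{-1}]^\times/\{\pm\hbar^\Z\}$ generated by $N$ and the elements $\eta$, so $g\mapsto g^{-1}$ identifies the two groups and their actions. Hence a graded antiautomorphism of $\bA$ which lifts the identity and sends $\hbar$ to $-\hbar$ yields one of $\bC_T$, say $\theta$. The binomial series makes it the involution $\theta(\theta^2)^{-1/2}$.

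\item On a symplectic manifold $(M,\omega)$, Theorem \ref{reduction} also supplies the quantization of the base. Give the fibrewise polynomial functions on $T^*M$ the bracket $\{X,f\}=Xf$, $\{X,X'\}=[X,X']+\omega(X,X')$. By the Poincar\'e--Birkhoff--Witt theorem for projective Lie--Rinehart algebras \cite{Rin}, imposing $\hbar$ times these expressions as commutators gives a quantization. The zero section is second class of even type, and its Dirac bracket is that of $\omega$ up to sign. Thus the existence theorem of \cite{Bor96} follows without Fedosov's recursion. The description of $M$ by these constraints appears in \cite{GL}.
\end{enumerate}}
\end{rems}

\end{document}
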